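\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Centro-affine Poincar\'e inequality: A short proof]{Centro-affine Poincar\'e inequality:\\ A short proof for unconditional bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the centro-affine Poincar\'e inequality of Hu and Ivaki for unconditional convex bodies, including its equality case. The main step is a Hardy inequality obtained from one integration by parts.
\end{abstract}

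\maketitle

\section{Introduction}

Fix $n\geq 2$, and let $R_i$ be the reflection of $\R^n$ that changes the sign of the $i$-th coordinate. In what follows, $K\subset\R^n$ is a $C^{\infty}_+$ convex body which is unconditional, meaning that $R_iK=K$ for all $i$. As in \cite{HI26b}, we write $h$ for its support function, $\bar g$ and $\bar\nabla$ for the round metric and connection of $\Sn$, and
\[
X=\bar\nabla h+hx,\quad l=\frac{x}{h},\quad \tau=\bar\nabla^2h+h\bar g,\quad g=\frac{\tau}{h},\quad dV_K=h\det\tau\,dx.
\]
Thus $X:\Sn\to\partial K$ is the inverse of the Gauss map and $g$ is the centro-affine metric. Gradients $\nabla f$ are taken with respect to $g$ and divergences with respect to $dV_K$, so that $\Delta=\Div\nabla$ is the centro-affine Laplacian.

\begin{theorem}[{\cite[Thm. 1.1]{HI26b}}]\label{thm:main}
Suppose that $F\in C^{\infty}(\Sn)$ is orthogonal in $L^2(dV_K)$ to $1,l_1,\ldots,l_n$. Then
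\begin{equation}\label{eq:main}
n\int_{\Sn}F^2\,dV_K\leq\int_{\Sn}|\nabla F|_g^2\,dV_K,
\end{equation}
and the two sides agree only for $F\equiv 0$.
\end{theorem}

Kolesnikov and Milman \cite{KM22} proved \eqref{eq:main} for unconditional $F$, and Iffland \cite{Iff26} treated bodies of revolution. Hu and Ivaki obtained Theorem \ref{thm:main} by splitting $F$ according to its parity in each variable. For the components that are odd in at most one variable, they use an inequality on the positive orthant, which comes from the logarithmic centro-affine geometry of \cite[Sec. 8]{HI26a}. Most of their work concerns the components that are odd in two variables. There they deform $K$ and study the support functions of its planar sections. They then either integrate the second variations of the sectional areas or apply the planar log-Brunn--Minkowski inequality of \cite{BLYZ12}.

Since then, the log-Brunn--Minkowski inequality has been proved for origin-symmetric bodies with $n-2$ reflection symmetries \cite{Lu26}, for all origin-symmetric bodies \cite{OAI26}, and for centered bodies \cite{LSX26}. By a second variation, \cite{OAI26} gives \eqref{eq:main} for even $F$, and the concavity theorem of \cite{LSX26}, with the min-max principle, gives it for general $F$. These two results reach far beyond unconditional bodies, but their proofs require moment measures, regularity theory for the Monge--Amp\`ere equation, and a density theorem for a fourth-order operator.

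The proof below uses none of these results and never deforms or slices $K$. To describe it, recall the classical vector field method for Hardy inequalities (see, e.g., \cite{Mit00}). If $Z$ is a smooth vector field on an open set $U\subset\Sn$ and $v$ is a Lipschitz function with compact support in $U$, then integration by parts gives
\begin{equation}\label{eq:square}
0\leq\int_U|\nabla v-vZ|_g^2\,dV_K
=\int_U|\nabla v|_g^2\,dV_K+\int_U\big(\Div Z+|Z|_g^2\big)v^2\,dV_K.
\end{equation}
For functions that are odd in $x_i$ and $x_j$, we therefore want $\Div Z+|Z|_g^2<-n$ on $\{x_ix_j\neq0\}$. When $Z=\nabla\log\Psi$, this asks for a positive solution of $\Delta\Psi+n\Psi<0$. The candidates for $\Psi$ examined in \cite{KLR25} and \cite[Sec. 1]{HI26b} need extra hypotheses on $K$ when $n\geq3$. However, $Z$ does not have to be a gradient. Our main observation is that the convex combination
\begin{equation}\label{eq:field}
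Z=\frac{p_j}{p_i+p_j}\,\frac{\nabla l_i}{l_i}+\frac{p_i}{p_i+p_j}\,\frac{\nabla l_j}{l_j},
\qquad p_k:=l_kX_k,
\end{equation}
works for every unconditional body. For $n=2$ it equals $\nabla\log|l_1l_2|$, and we recover the planar argument of \cite{HI26b}, which suggested this choice.

We also derive the orthant inequality in a few lines from the classical Brascamp--Lieb variance inequality, the only result we quote. This step combines known ideas. Logarithmic coordinates were applied to unconditional bodies in \cite{CFM04,Sar15,HI26a}. For the Brascamp--Lieb inequality in the unconditional setting, see \cite{KL24} and \cite[Sec. 6]{CLR26}; for its relation to inequalities on the sphere through homogeneous potentials, see \cite{KLR25}. The concluding parity argument is that of \cite{HI26b}, where the decomposition is credited to \cite{CKLR24}.

\section{Between coordinate walls}

We begin with four standard facts, whose proofs are included for completeness.

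\begin{lemma}\label{lem:basic}
For all $i,j\in\{1,\ldots,n\}$, the following hold on $\Sn$.
\begin{enumerate}
\item[(a)] $\ip{l}{X}=1$, $\ip{l}{dX}=\ip{dl}{X}=0$, and $\ip{dl}{dX}=g$.
\item[(b)] $g(\nabla l_i,\nabla X_j)=\delta_{ij}-l_iX_j$.
\item[(c)] $\Delta l_i=-(n-1)l_i$.
\item[(d)] $\operatorname{sgn}X_i=\operatorname{sgn}x_i$.
\end{enumerate}
In particular, $p_1,\ldots,p_n$ are nonnegative with sum $1$, and $p_i>0$ where $x_i\neq0$.
\end{lemma}

\begin{proof}
We have $\ip{x}{X}=h$, and $dX$ is the endomorphism of $x^{\perp}$ with $\ip{dX(v)}{w}=\tau(v,w)$. This gives (a), as well as $\nabla X_j=h\bar\nabla x_j$. Extend $h$ one-homogeneously. Then $X=Dh$ and $l_i$ is zero-homogeneous, so $g(\nabla l_i,\nabla X_j)=h\,\partial_j(x_i/h)$, which is (b). Since the cofactor tensor $C^{ab}$ of $\tau$ is symmetric and $\bar\nabla$-divergence-free,
\[
h\det\tau\,\Delta l_i=\bar\nabla_a\big(h^2C^{ab}\bar\nabla_bl_i\big)
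=C^{ab}\big(h\bar\nabla^2_{ab}x_i-x_i\bar\nabla^2_{ab}h\big)=-x_iC^{ab}\tau_{ab},
\]
and (c) follows from $C^{ab}\tau_{ab}=(n-1)\det\tau$. Finally, $X(R_ix)=R_iX(x)$. If $x_i=0$, this forces $X_i=0$. If $x_i\neq0$, then $R_iX(x)$ is a point of $K$ other than the unique maximizer $X(x)$ of $\ip{x}{\cdot}$, and so $2x_iX_i=\ip{x}{X-R_iX}>0$.
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $i\neq j$. If $u\in C^1(\Sn)$ vanishes on $\{x_ix_j=0\}$ and $u\not\equiv0$, then
\[
\int_{\Sn}|\nabla u|_g^2\,dV_K>\int_{\Sn}\Big(n-1+\frac{1}{p_i+p_j}\Big)u^2\,dV_K\geq n\int_{\Sn}u^2\,dV_K.
\]
\end{lemma}

\begin{proof}
The second inequality holds because $p_i+p_j\leq1$. For the first, we work on $U=\{x_ix_j\neq0\}$ and put
\[
s=\log\Big|\frac{l_i}{l_j}\Big|,\quad t=\log\Big|\frac{X_i}{X_j}\Big|,\quad
\theta=\frac{p_j}{p_i+p_j}=\frac{1}{1+e^{s+t}},\quad Z_k=\frac{\nabla l_k}{l_k}\quad(k=i,j).
\]
The field \eqref{eq:field} is $Z=\theta Z_i+(1-\theta)Z_j$, and
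\[
Z_i-Z_j=\nabla s,\qquad \nabla\theta=-\theta(1-\theta)(\nabla s+\nabla t).
\]
For $k,m\in\{i,j\}$, parts (c) and (b) of Lemma \ref{lem:basic} read
\[
\Div Z_k+|Z_k|_g^2=-(n-1),\qquad g(\nabla\log|l_k|,\nabla\log|X_m|)=\frac{\delta_{km}}{p_k}-1.
\]
The latter gives $g(\nabla s,\nabla t)=1/p_i+1/p_j$; in particular, $\nabla s$ never vanishes. Hence
\begin{align*}
W:=-\Div Z-|Z|_g^2
&=n-1-g(\nabla\theta,Z_i-Z_j)+\theta(1-\theta)|Z_i-Z_j|_g^2\\
&=n-1+\theta(1-\theta)\Big(\frac1{p_i}+\frac1{p_j}+2|\nabla s|_g^2\Big)\\
&>n-1+\frac{1}{p_i+p_j}.
\end{align*}
For $\varepsilon>0$, the Lipschitz function $v=\max\{|u|-\varepsilon,0\}$ has compact support in $U$, and $|\nabla v|_g\leq|\nabla u|_g$ almost everywhere. We insert it in \eqref{eq:square} and let $\varepsilon\downarrow0$. By monotone convergence,
\[
\int_UWu^2\,dV_K\leq\int_{\Sn}|\nabla u|_g^2\,dV_K<\infty.
\]
Since $u\not\equiv0$, the strict lower bound for $W$ completes the proof.
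\end{proof}

The Brascamp--Lieb inequality \cite[Thm. 4.1]{BL76} is the following statement. Let $\Phi\in C^2(\R^n)$ have positive definite Hessian, and suppose that $d\mu=e^{-\Phi(z)}dz$ is a finite measure. Then every $f\in C^1(\R^n)\cap L^2(\mu)$ with $\int f\,d\mu=0$ satisfies
\begin{equation}\label{eq:BL}
\int_{\R^n}f^2\,d\mu\leq\int_{\R^n}\ip{(D^2\Phi)^{-1}Df}{Df}\,d\mu.
\end{equation}
We use it to reprove the inequality of \cite[Thm. 8.12]{HI26a} on $\Omega_+=\Sn\cap(0,\infty)^n$.

\begin{lemma}\label{lem:orthant}
If $u\in C^1(\Sn)$ satisfies $\int_{\Omega_+}u\,dV_K=0$ and $u\not\equiv0$ on $\Omega_+$, then
\[
\int_{\Omega_+}|\nabla u|_g^2\,dV_K>n\int_{\Omega_+}u^2\,dV_K.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(d), the relations
\[
e^{z_k}=y_k=rX_k(x),\qquad k=1,\ldots,n,
\]
identify $z\in\R^n$, $y\in(0,\infty)^n$, and $(r,x)\in(0,\infty)\times\Omega_+$ diffeomorphically. Here $r$ is the Minkowski functional of $K$ at $y$, and $\partial r/\partial y_k=l_k$. Take $\Phi=r-\sum_kz_k$, so that
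\[
d\mu=e^{-\Phi}\,dz=e^{-r}\,dy=r^{n-1}e^{-r}\,dr\,dV_K.
\]
We have $\partial\Phi/\partial z_k=l_ky_k-1$ and $dy_k=X_k\,dr+r\,dX_k$. By Lemma \ref{lem:basic}(a), the Hessian of $\Phi$ with respect to $z$ is therefore the quadratic form
\[
D^2\Phi=\sum_kd(l_ky_k)\,dz_k=\sum_kdl_k\,dy_k+\sum_k\frac{l_k}{y_k}\,dy_k^2=\frac{dr^2}{r}+r\hat g,
\]
where
\[
\hat g=g+\sum_k\frac{l_k}{X_k}\,dX_k^2.
\]
On $\Omega_+$, the form $\hat g-g$ is positive definite, because $l_k/X_k>0$ and $dX$ is injective. In particular, $D^2\Phi$ is positive definite.

The function $f=ru(x)$ belongs to $L^2(\mu)$ and has integral zero. Since $df=u\,dr+r\,du$,
\[
\ip{(D^2\Phi)^{-1}Df}{Df}=r\big(u^2+|du|_{\hat g}^2\big).
\]
After integration in $r$, inequality \eqref{eq:BL} becomes
\[
(n+1)!\int_{\Omega_+}u^2\,dV_K\leq n!\int_{\Omega_+}\big(u^2+|du|_{\hat g}^2\big)\,dV_K,
\]
that is, $n\int_{\Omega_+}u^2\,dV_K\leq\int_{\Omega_+}|du|_{\hat g}^2\,dV_K$. The lemma follows, since $|du|_{\hat g}<|\nabla u|_g$ wherever $du\neq0$, and $u$ is not constant on the connected set $\Omega_+$.
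\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the symmetric bilinear form
\[
Q(u,v)=\int_{\Sn}\big(g(\nabla u,\nabla v)-nuv\big)\,dV_K,\qquad Q(u):=Q(u,u).
\]
Taking even and odd parts in each variable in turn, we obtain $F=\sum_{I\subset\{1,\ldots,n\}}F_I$, with $F_I$ odd in $x_i$ for $i\in I$ and even in the remaining variables. As $g$ and $dV_K$ are invariant under the reflections $R_i$, functions of different parity types are orthogonal both in $L^2(dV_K)$ and for $Q$. Thus $Q(F)=\sum_IQ(F_I)$, and it is enough to show that $Q(F_I)>0$ whenever $F_I\not\equiv0$.

If $I$ contains two indices $i\neq j$, then $F_I$ vanishes on $\{x_ix_j=0\}$, and Lemma \ref{lem:hardy} applies.

Otherwise, put $\psi=1$ if $I=\varnothing$ and $\psi=l_i$ if $I=\{i\}$. Then $\psi$ has the same parity type as $F_I$, so
\[
\int_{\Sn}F_I\psi\,dV_K=\int_{\Sn}F\psi\,dV_K=0.
\]
Moreover, $-\Delta\psi=\lambda\psi$ with $\lambda\in\{0,n-1\}$. Consequently, $Q(F_I,\psi)=0$ and $Q(\psi)<0$. Since $\psi>0$ on $\Omega_+$, there is $c\in\R$ for which $w=F_I-c\psi$ has integral zero over $\Omega_+$. We have $w\not\equiv0$, because $F_I$ is nonzero and orthogonal to $\psi$. The functions $w^2$ and $|\nabla w|_g^2$ are invariant under all $R_i$, and hence Lemma \ref{lem:orthant} gives
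\[
0<2^n\int_{\Omega_+}\big(|\nabla w|_g^2-nw^2\big)\,dV_K=Q(w)=Q(F_I)+c^2Q(\psi)\leq Q(F_I).\qedhere
\]
\end{proof}

\end{document}
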